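# Borel Summability of Wegner's Flow in a Model with Asymptotic Freedom and a Bound State

Claude

*Autonomous unpublished manuscript*

**Abstract**

We analyze to all orders the perturbative calculation of effective hamiltonians in the asymptotically free matrix model of Głazek and Wilson, with Wegner's generator left unmodified. We prove that the cutoffs can be removed at every width. The expansion in the running coupling constant is Borel summable to the exact effective hamiltonian at weak coupling. Its Borel transform is holomorphic for $\mathrm{Re}\,t>-2\ln b$, where $b$ is the ratio of neighboring free energies. An explicit linear resummation of the first $K$ orders converges at every width, including the bound state formation scale. A window of dimension $O(\sqrt K)$ cut from the resummed matrix gives the binding energy with error $O(e^{-K^\kappa})$, for any $\kappa<1/2$.

## 1. INTRODUCTION

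A hamiltonian calculation of bound states in an asymptotically free theory has two stages. One first derives an effective hamiltonian of small width $\lambda$ in perturbation theory, using the similarity renormalization group [1] or Wegner's flow equation [2]. One then diagonalizes a small window of it. The coupling grows as $\lambda$ approaches the binding energy, so it is not evident that the first stage can be made arbitrarily accurate.

Głazek and Wilson [3] tested the procedure numerically in a matrix model. With Wegner's equation in second order they obtained the binding energy to about 10%. The third and fourth orders were erratic, and the behavior of the series was left open.

Głazek and Młynik [4] concluded that a plain expansion of Wegner's equation cannot be improved beyond second order. They altered the generator and reached about 1% in sixth order. Ref. [5] obtained a few percent in a related scheme. These are the best results for this problem known to us. They are numerical and concern at most six orders at finite cutoffs.

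Ref. [6] treats the continuum model in low orders, and Ref. [7] compares generators numerically. Existence theorems for flow equations are given in Ref. [8], without coupling constant renormalization. Renormalons in scattering from a perturbed two-dimensional $\delta$-potential were found in Ref. [9].

We show that the perturbative coefficients of Wegner's original equation give the binding energy to any accuracy.

- Theorem 1 establishes Borel summability in the running coupling of Ref. [3], with the cutoffs removed.
- Theorem 2 gives a resummation that converges at every width, with no assumption that the coupling is small.
- Theorem 3 bounds the error of the window eigenvalue.

Several tools are borrowed. Rigorous iteration of a hamiltonian renormalization group goes back to Wilson [10]. The passage from convergent expansions at finite cutoff to a Borel summable limit is known from the Gross–Neveu model [11]. We also use an improved cutoff in the sense of Symanzik [12], conformal mapping of the Borel plane [13], and a variant of Lindelöf's summation method [14]. The step specific to this problem is to control the marginal operator and the leading irrelevant operator by two eigenvalues, which the flow conserves.

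Section 2 defines the model and estimates one step of the renormalization group. Section 3 contains the theorems and their proofs. Section 4 discusses what remains open.

## 2. MODEL

Fix $b>1$ and let $H_0$ have eigenvalues $E_n=b^n$, $n\in\mathbb Z$. The initial hamiltonian is

$$H_{mn}=E_m\delta_{mn}-g\,u_mu_n\sqrt{E_mE_n},\tag{2.1}$$

where $u_m=1$ for $m\le N$, $u_{N+1}=\sqrt\omega$, and $u_m=0$ for $m>N+1$. The model of Ref. [3] has $\omega=0$, and the theorems refer to this case. The value $\omega_*=b/(b-1)$ is used only in proofs. States above $N+1$ are decoupled. When we treat $H$ as an operator we mean the block $m\le N+1$, which is Hilbert–Schmidt.

We remove the cutoff $N$ at fixed

$$x=1/g-N-\omega .\tag{2.2}$$

For $g\ne0$, no $E_j$ with $j\le N$ is an eigenvalue. The eigenvalue condition $1/g=\sum_lu_l^2E_l/(E_l-z)$ reads

$$x=F(z)+r_N(z),\qquad F(z)=\sum_{l\le0}\frac{E_l}{E_l-z}+\sum_{l>0}\frac{z}{E_l-z},\tag{2.3}$$

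$$r_N(z)=\frac{\omega z}{E_{N+1}-z}-\sum_{l>N}\frac{z}{E_l-z}.\tag{2.4}$$

For bounded $z$ we have $r_N=O(b^{-N})$. If $\omega=\omega_*$, the terms linear in $z$ cancel and $r_N=O(b^{-2N})$.

The function $F(-B)$ decreases strictly with $B>0$, and it obeys $F(bz)=F(z)-1$ and $F(-1)=1/2$. Thus for real $x$ the single negative eigenvalue $-B_N$ tends to $-B$, where

$$F(-B)=x,\qquad |\log_bB+x-\tfrac12|\le1 .\tag{2.5}$$

The example of Ref. [3] corresponds to $b=2$, $x=1/2$ and $B=1$ GeV.

Write $\mathcal H=\mathcal D+\mathcal V$ for the diagonal and off-diagonal parts of the effective hamiltonian, and put $s=\lambda^{-2}$. Wegner's equation $d\mathcal H/ds=[[\mathcal D,\mathcal H],\mathcal H]$, with $\mathcal H(0)=H$, is

$$\frac{d\mathcal H_{mn}}{ds}=-(\mathcal D_m-\mathcal D_n)^2\mathcal V_{mn}+\sum_l(\mathcal D_m+\mathcal D_n-2\mathcal D_l)\mathcal V_{ml}\mathcal V_{ln}.\tag{2.6}$$

Its right side is a continuous polynomial both on bounded operators and on Hilbert–Schmidt operators. Solutions are therefore unique. They are similar to $H$, also for complex $g$. For real $g$ they exist for all $s$, because the Hilbert–Schmidt norm $\|\cdot\|_2$ is conserved.

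A matrix with infrared cutoff $M$, padded with zeros, tends to $H$ in that norm as $M\to-\infty$, and so does its flow. We work at $M=-\infty$ throughout.

The solution $\mathcal H^N(x;s)$ has the scaling property

$$\mathcal H^N_{mn}(x;s)=b\,\mathcal H^{N-1}_{m-1,n-1}(x+1;b^2s),\tag{2.7}$$

so we may assume $s\ge1$. We use two expansion parameters,

$$a=\frac1x=\frac g{1-(N+\omega)g},\qquad \tilde g=-\lim_{m\to-\infty}\frac{\mathcal H_{m,m+1}}{\sqrt{E_mE_{m+1}}}.\tag{2.8}$$

The first is the one-loop running coupling at energy 1. The second is the exact running coupling of Ref. [3]. As there, one expands $\mathcal H^N$ in $g$ and then eliminates $g$ in favor of the chosen parameter. The coefficient of order $K$ requires $K$ orders of perturbation theory.

**The scaled interaction.** Set $\mathcal H_{mn}=\sqrt{E_mE_n}\,[\delta_{mn}-v(E_m,E_n)]$ and $D(E)=E[1-v(E,E)]$. Eq. (2.6) becomes

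$$\partial_sv=-(E-E')^2v+Q(v),\tag{2.9}$$

$$\begin{aligned}Q(v)={}&(E-E')\,[E\,v(E,E)-E'v(E',E')]\,v(E,E')\\&+\sum_l\,[2D(E_l)-D(E)-D(E')]\,E_l\,v(E,E_l)\,v(E_l,E').\end{aligned}\tag{2.10}$$

We let $E$ and $E'$ range over the union of the complex disc $|E|<\sqrt b$ and the points $E_l$, $l\ge1$. Kernels $v$ are symmetric, and holomorphic in each variable on the disc. Restricting a solution to the points $E_n$ gives a solution of Eq. (2.6), and $\tilde g=v(0,0)$.

Let $\mu=\max(1,|E|,|E'|)$, written $\mu_{mn}$ at $(E_m,E_n)$. Let $S=\{(E_l,E_l):l\ge1\}$ be the high energy diagonal. Put $w=1$ on $S$ and $w=\mu^{-4}$ off $S$, and define

$$\|v\|=\sup\frac{|v|}{w},\qquad \|v\|_*=\sup\frac{|v|}{\mu^2w},\qquad |v|_0=|v(1,1)|+|v(b^{-1},b^{-1})| .\tag{2.11}$$

Two norms are needed because entries on $S$ freeze instead of decaying. The first norm measures trajectories, and the second measures their differences.

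Write $\gamma_s=e^{-s(E-E')^2}$. The letters $C$ and $c$ denote positive constants that may change from line to line. They never depend on $N$, on matrix indices, or on the order of the expansion.

**Lemma 1.** *Fix $s_1$. If $\varepsilon$ is small and $\|v\|,\|v'\|\le\varepsilon$, Eq. (2.9) has a solution $\Phi_sv$ for $0\le s\le s_1$, holomorphic in the initial kernel $v$, and*

$$\|\Phi_sv-\gamma_sv\|\le C\varepsilon^2,\qquad \|\Phi_sv-\Phi_sv'-\gamma_s(v-v')\|_*\le C\varepsilon\|v-v'\|_* ,\tag{2.12}$$

$$|(\Phi_sv-v)(E_l,E_l)|\le C\varepsilon^2b^{-2l}\qquad(l\ge0).\tag{2.13}$$

*Proof.* $Q$ is a sum of bilinear and trilinear terms. We claim that each term is at most $C\mu^{-2}$ when its arguments have $\|\cdot\|\le1$. We also claim that it is at most $C$ when one argument only has $\|\cdot\|_*\le1$.

The first line of Eq. (2.10) vanishes on $S$, and both claims are immediate for it off $S$. In the sum, assume $|E|\ge|E'|$ and put $\nu_l=\max(\mu,E_l)$. The bracket is $O(\nu_l)$, and one weak argument costs at most a factor $\nu_l^2$. There are three kinds of terms.

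- If $(E,E_l)\in S$, then either $E'=E$ and the bracket vanishes, or the term is $O(\mu^2\mu^{-4})$.
- Any other term with $E_l\le\mu$ is $O(\mu^{-3}E_l)$.
- A term with $E_l>\mu$ is $O(E_l^{-6})$.

Summing over $l$ proves both claims.

Off $S$ we have $\mathrm{Re}(E-E')^2\ge c\mu^2-C$, because the $E_l$ grow geometrically. Hence $\int_0^{s_1}|\gamma_s|\,ds\le C\mu^{-2}$ off $S$, while this integral equals $s_1$ on $S$. Therefore

$$v(s)\mapsto\gamma_sv+\int_0^s\gamma_{s-s'}\,Q(v(s'))\,ds'$$

is a contraction of a ball of radius $C\varepsilon$ in the norm $\sup_s\|v(s)\|$. Its iterates are holomorphic in $v$. The first claim gives the first bound in Eq. (2.12), as well as Eq. (2.13). The second claim gives the bound on differences. ∎

One step of the renormalization group, and the $J$-th power of its linear part $L$, are

$$(Rv)(E,E')=(\Phi_{b^2-1}v)\Big(\frac Eb,\frac{E'}b\Big),\qquad L^Jv=\gamma_{1-b^{-2J}}\;v\Big(\frac E{b^J},\frac{E'}{b^J}\Big).\tag{2.14}$$

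The dilation is bounded in both norms. So Eq. (2.12) also holds with $R^J,L^J$ in place of $\Phi_s,\gamma_s$, with a constant $C_J$.

**Lemma 2.** *Let $v^{\rm off}$ be $v$ with its values on $S$ set to zero. With $C_0$ independent of $J\ge1$,*

$$\|L^Jv\|_*+\|(L^Jv)^{\rm off}\|\le C_0\big(|L^Jv|_0+b^{-2J}\|v\|_*\big).\tag{2.15}$$

*Proof.* By symmetry and the Schwarz lemma,

$$v=c_0+c_1(E+E')+O\big(\|v\|_*\max(|E|,|E'|)^2\big)$$

on the bidisc, with $|c_0|+|c_1|\le C\|v\|_*$. The same formula holds elsewhere by the definition of $\|\cdot\|_*$. Thus

$$L^Jv=\gamma_{1-b^{-2J}}\big[c_0+c_1b^{-J}(E+E')+O(b^{-2J}\mu^2\|v\|_*)\big].$$

Evaluating at $(1,1)$ and $(b^{-1},b^{-1})$ bounds $|c_0|+|c_1|b^{-J}$ by a constant times the parenthesis in Eq. (2.15). The Gaussian equals 1 on $S$ and is $O(\mu^{-6})$ off $S$, uniformly in $J$. ∎

The two entries in $|v|_0$ are nearly fixed by the spectrum. We abbreviate $v_{mn}=v(E_m,E_n)$.

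**Lemma 3.** *For $j=0,-1$ there are functions $\alpha_j$ such that, for small $\varepsilon$ and $\|v\|,\|v'\|\le\varepsilon$,*

$$|\alpha_j(v)-v_{jj}|\le C\varepsilon^2,\qquad|\alpha_j(v)-\alpha_j(v')-(v-v')_{jj}|\le C\varepsilon\|v-v'\|_* .\tag{2.16}$$

*If $v$ vanishes above some cutoff, then $E_j(1-\alpha_j(v))$ is an eigenvalue of the corresponding hamiltonian.*

*Proof.* Write the eigenvector as $\varphi_m/\sqrt{E_m}$ with $\varphi_j=1$. The eigenvalue equation becomes

$$\alpha=v_{jj}+\sum_{l\ne j}v_{jl}\varphi_l,\qquad\varphi_m=\frac{E_m}{E_m-E_j(1-\alpha)}\Big(v_{mj}+\sum_{l\ne j}v_{ml}\varphi_l\Big),\quad m\ne j.$$

For $|\alpha|\le(1-b^{-1})/2$, the prefactor and its $\alpha$-derivative are $O(\min(E_m,1))$. The system is therefore a contraction of a ball of radius $C\varepsilon$ in the norm

$$|\alpha|+\sup_{m\ne j}\frac{|\varphi_m|}{\min(E_m,E_m^{-4})}.$$

Its fixed point gives a square summable eigenvector and the first bound.

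Now subtract the systems for $v$ and $v'$, and denote differences by $\delta$. We have

$$\sup_l\sum_m\min(E_m,1)|v_{ml}|\le C\varepsilon,\qquad\sum_{m,l}\min(E_m,1)|\delta v_{ml}\,\varphi_l|\le C\|\delta v\|_* .$$

It follows that $|\delta\alpha|+\sum_m|\delta\varphi_m|\le C\|\delta v\|_*$. Inserting this in the equation for $\alpha$ gives the second bound. ∎

## 3. ANALYTIC RESULTS

We first remove the ultraviolet cutoff at weak complex coupling and sum the series there. We then continue to small widths, and finally restrict to a window.

**Removal of the cutoff.** Take the initial kernel $g\,u(E)u(E')$ for $N=0$, with $u=1$ on the disc and $g=1/(x+\omega)$. Let $W_0(x)$ be its image under $\Phi_1$, and define

$$W_{N+1}(x)=R\,W_N(x+1).\tag{3.1}$$

By Eq. (2.7), $\Phi_{s-1}W_N(x)$ is the scaled interaction of $\mathcal H^N(x;s)$. A superscript $0$ or $*$ indicates $\omega=0$ or $\omega=\omega_*$. For $N\le\infty$ put

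$$\Omega_N(\rho)=\{x\in\mathbb C:\ \mathrm{dist}(x,[-N,0])>\rho\}.$$

**Lemma 4.** *Let $\ln b<\tau<2\ln b$. For every sufficiently small $\varepsilon$ there is a $\rho$ such that, for all $N$, the kernels $W_N^0$ and $W_N^*$ are holomorphic on $\Omega_N(\rho)\cup\{\infty\}$ and vanish at infinity. On this domain*

$$\|W_N\|\le\varepsilon,\qquad\|W^*_N-W^*_{N-1}\|_*\le Ce^{-\tau N},\qquad\|W^0_N-W^*_N\|_*\le Cb^{-N}.\tag{3.2}$$

*Proof.* Choose $J$ with $C_0b^{-2J}\le e^{-\tau J}/4$. We then take $\varepsilon$ small depending on $J$, and $\rho$ large depending on $\varepsilon$. For $0\le k\le N$ put $y_k=x+N-k$ and $v_k=W_k(y_k)$. Then $|y_k|>\rho$ and $v_{k+1}=Rv_k$.

Suppose $\|v_k\|\le C\varepsilon$. The flow preserves the spectrum, so the eigenvalue of Lemma 3 satisfies Eq. (2.3). Separating the pole at $E_j$ gives

$$y_k=\frac1{\alpha_j}+F_j(\alpha_j)+r_k\big(E_j(1-\alpha_j)\big).\tag{3.3}$$

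The last two terms are holomorphic near $\alpha_j=0$. They and their derivatives are bounded uniformly in $k$. Hence $|\alpha_j|\le2/\rho$, and Eq. (2.16) gives

$$|v_k|_0\le C(\rho^{-1}+\varepsilon^2).\tag{3.4}$$

We prove $\|v_k\|\le\varepsilon$ by induction. For $k<J$, Lemma 1 gives $\|v_k\|\le C_J/\rho\le\varepsilon$. Let $k\ge J$ and assume the bound for all earlier indices. Then $\|v_k\|\le C\varepsilon$, so Eq. (3.4) applies. Since $\|v_k-L^Jv_{k-J}\|\le C_J\varepsilon^2$, Lemma 2 yields

$$\|v_k^{\rm off}\|\le C\rho^{-1}+C_J\varepsilon^2+\varepsilon/4\le\varepsilon .$$

On $S$, Eq. (2.13) gives $(v_k)_{ll}=(v_{k-1})_{l-1,l-1}+O(\varepsilon^2b^{-2l})$. Iterate this until $l=0$ or $k=0$. The errors are summable, and the remaining entry is bounded by Eq. (3.4) or by $\|v_0\|\le C/\rho$. Thus $|(v_k)_{ll}|\le C(\rho^{-1}+\varepsilon^2)\le\varepsilon$, which closes the induction. Holomorphy follows from Lemma 1, with $x=\infty$ corresponding to $g=0$.

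Next compare $v_k=W_k^*(y_k)$ with $v'_k=W^*_{k-1}(y_k)$ or with $v'_k=W_k^0(y_k)$. Put $p=2$ in the first case and $p=1$ in the second. Both trajectories obey Eq. (3.3) with the same $y_k$, and their remainders $r$ differ by $O(b^{-pk})$. Subtraction gives

$$|\alpha_j-\alpha'_j|\le4\rho^{-2}\,C\big(|\alpha_j-\alpha'_j|+b^{-pk}\big).$$

So $|\alpha_j-\alpha_j'|\le Cb^{-pk}$. With $d_k=\|v_k-v'_k\|_*$, Eq. (2.16) implies $|v_k-v'_k|_0\le Cb^{-pk}+C\varepsilon d_k$.

Eq. (2.12) gives $d_k\le C_Jd_{k-J}$. It also shows that $v_k-v_k'$ differs from $L^J(v_{k-J}-v'_{k-J})$ by at most $C_J\varepsilon d_{k-J}$ in $\|\cdot\|_*$. Lemma 2 now yields, for $k>J$,

$$d_k\le Cb^{-pk}+(C_0b^{-2J}+C_J\varepsilon)\,d_{k-J}\le Cb^{-pk}+\tfrac12e^{-\tau J}d_{k-J}.$$

Induction gives $d_k\le Ce^{-\tau k}$ for $p=2$, and $d_k\le Cb^{-k}$ for $p=1$. ∎

**Expansion in the running coupling.** At finite cutoff, Lemma 4 gives convergence for $|a|<1/(N+\rho)$. The following lemma describes the limit of these shrinking discs.

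**Lemma 5.** *Let $f_N$ be holomorphic on $\Omega_N(\rho)\cup\{\infty\}$, with expansion $\sum_{j\ge1}c_{N,j}x^{-j}$. Put $f_{-1}=0$, and assume $|f_N-f_{N-1}|\le Ae^{-\tau N}$ on that domain. Then $f_N\to f_\infty$ and $c_{N,j}\to c_{\infty,j}$. For $0<\tau'<\tau$, $N\le\infty$ and $x\in\Omega_N(\rho+2)$,*

$$\Big|f_N(x)-\sum_{j\le k}c_{N,j}x^{-j}\Big|\le\frac{CA\,k!}{(\tau'|x|)^k}.\tag{3.5}$$

*The Borel transform $\hat f(t)=\sum_jc_{\infty,j}\,t^{j-1}/(j-1)!$ extends holomorphically to $\mathrm{Re}\,t>-\tau$. It obeys $|\hat f(t)|\le CAe^{(\rho+1)|t|}$ for $\mathrm{Re}\,t\ge-\tau'$. Its Laplace transform equals $f_\infty(x)$ for $\mathrm{Re}\,x>\rho+1$.*

*Proof.* Let $\Delta_N=f_N-f_{N-1}$, and let $\Gamma_N$ be the counterclockwise curve at distance $\rho+1$ from $[-N,0]$. For $x$ outside it,

$$\Delta_N(x)=\frac1{2\pi i}\oint_{\Gamma_N}\frac{\Delta_N(y)\,dy}{x-y},\qquad\frac1{x-y}=\sum_{j=1}^k\frac{y^{j-1}}{x^j}+\frac{(y/x)^k}{x-y}.$$

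On $\Gamma_N$ we have $|y|^k\le k!\,\tau'^{-k}e^{\tau'(N+\rho+1)}$, and the length of $\Gamma_N$ is $O(N+1)$. Summing over $N$ proves the convergence of the coefficients and Eq. (3.5). It also gives

$$\hat f(t)=\sum_N\frac1{2\pi i}\oint_{\Gamma_N}\Delta_N(y)\,e^{yt}\,dy.\tag{3.6}$$

For $\mathrm{Re}\,t\ge-\tau'$ we have $|e^{yt}|\le e^{\tau'N+(\rho+1)|t|}$ on $\Gamma_N$. This proves the extension and its bound, and justifies termwise Laplace transformation. ∎

**Theorem 1.** *Fix $s\ge1$, and let $\xi$ denote either $x$ or $1/\tilde g$. For sufficiently large $\xi$, the matrix $\mathcal H^N$ has a limit $\mathcal H$ as $N\to\infty$. The coefficient of $\xi^{-j}$ in $\mathcal H^N_{mn}$ has a limit $h^{(j)}_{mn}$. The Borel transform*

$$\hat h_{mn}(t)=\sum_{j\ge1}h^{(j)}_{mn}\,\frac{t^{j-1}}{(j-1)!}$$

*extends holomorphically to $\mathrm{Re}\,t>-2\ln b$. For each $0<\tau<2\ln b$ there are $\rho$ and $C$ such that, for $\xi>\rho$ and all $k$,*

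$$\mathcal H_{mn}=E_m\delta_{mn}+\int_0^\infty e^{-\xi t}\,\hat h_{mn}(t)\,dt,\tag{3.7}$$

$$\Big|\mathcal H_{mn}-E_m\delta_{mn}-\sum_{j=1}^kh^{(j)}_{mn}\xi^{-j}\Big|\le\frac{C\mu_{mn}^3\,k!}{(\tau\xi)^k}.\tag{3.8}$$

*Proof.* First take $\xi=x$ and $\omega=\omega_*$. By Lemmas 1 and 4, $f_N=\mathcal H^N_{mn}-E_m\delta_{mn}$ satisfies the hypotheses of Lemma 5 with $A=C\mu_{mn}^3$, for every $\tau<2\ln b$. This gives all the assertions for $\omega_*$.

For $\omega=0$, Eq. (3.2) gives the hypotheses with $\tau=\ln b$, and shows that the limit function is the same. A function has only one asymptotic power series, so the limiting coefficients are the same too.

To change the variable, apply Lemma 5 to $\tilde g_N(x)=(\Phi_{s-1}W_N(x))(0,0)$. Its first coefficient is 1 for every $N$. Eq. (3.5) gives $\tilde g_N=1/x+O(|x|^{-2})$ uniformly in $N$. After increasing $\rho$ and using Cauchy's estimate, we have on $\Omega_N(\rho)$

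$$1/\tilde g_N=x+\beta_N(x),\qquad|\beta_N|\le C,\qquad|\beta_N'|\le\tfrac12 .$$

For $N\ge1$ the function $x^2(\tilde g_N-\tilde g_{N-1})$ is holomorphic at infinity. The maximum principle therefore gives $|\beta_N-\beta_{N-1}|\le CN^2e^{-\tau N}$.

Take a larger $\rho'$, independent of $N$, and let $\xi\in\Omega_N(\rho')$. By contraction, the equation $x=\xi-\beta_N(x)$ has a unique solution $x_N(\xi)$ in the disc $|x-\xi|\le C$. This solution is holomorphic, and $|x_N-x_{N-1}|\le CN^2e^{-\tau N}$. Since $f_N'=O(A)$ by Cauchy's estimate, the functions $f_N(x_N(\xi))$ satisfy the hypotheses of Lemma 5 with any smaller $\tau$. Their Taylor coefficients are those of the expansion in $\tilde g$. The two values of $\omega$ are identified as before. ∎

**Small widths.** Near the bound state formation scale the scaled interaction is no longer small. The unscaled matrix, however, stays close to $H_0$ when measured in units of a larger energy. This lets us continue the flow.

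**Lemma 6.** *Fix $s\ge1$ and a real $x_0$. There are $0<\eta<1$ and an integer $n_0\ge1$ with the following properties for $N\ge n_0$. In the half-strip*

$$\Sigma=\{\mathrm{Re}\,x>x_0-1,\ |\mathrm{Im}\,x|<\eta\},$$

*the functions $\mathcal H^N_{mn}(x;s)-E_m\delta_{mn}$ are holomorphic, are bounded by $C\mu_{mn}$, and converge as $N\to\infty$. Uniformly in real $x\ge x_0$, $m_1\le0$ and $m_2\ge n_0$,*

$$\Big(\sum_{m<m_1}\sum_n|\mathcal H^N_{mn}|^2\Big)^{1/2}\le\delta_{\rm IR}:=Cb^{m_1/2},\tag{3.9}$$

$$\Big(\sum_{\max(m,n)>m_2}|\mathcal V^N_{mn}|^2\Big)^{1/2}\le\delta_{\rm UV}:=Ce^{-cb^{2m_2}}.\tag{3.10}$$

*Proof.* Take a small $\varepsilon$, the corresponding $\rho$ from Lemma 4, and $n_0\ge1$ with $x_0+n_0\ge\rho+2$. By Eq. (2.7) it suffices to start from the kernel $W_{N-n_0}(y)$, $y=x+n_0$, and to follow the flow for a time $\sigma_1=b^{2n_0}s-1$. We use the norm

$$\|\mathcal H-H_0\|_Y=\sup_m\frac{|\mathcal D_m-E_m|}{\mu_{mm}}+\|\mu\mathcal V\|_2 ,$$

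where $\mu\mathcal V$ is the entrywise product. Initially this norm is $O(\varepsilon)$.

*Unit time.* On the unit ball of this norm, $|\mathcal D_m+\mathcal D_n-2\mathcal D_l|\le C\mu_{ml}\mu_{ln}$. The sum in Eq. (2.6) therefore has Hilbert–Schmidt norm at most $C\|\mu\mathcal V\|_2^2$. Also

$$|(\mathcal D_m-\mathcal D_n)^2-(E_m-E_n)^2|\le C\mu_{mn}^2\|\mathcal H-H_0\|_Y.$$

Integration against $\gamma_\sigma$ gains a factor $\mu_{mn}^{-2}$ for $m\ne n$. So the contraction argument of Lemma 1 applies, with the supremum over time taken entry by entry before taking the norm. For small complex data and times up to 1, the flow is holomorphic and Lipschitz in $\|\cdot\|_Y$. It differs from the linear flow by $O(\|\mathcal H-H_0\|_Y^2)$.

*Real $y$.* Wegner's identity [2],

$$\frac d{d\sigma}\|\mathcal V\|_2^2=-2\sum_{m,n}(\mathcal D_m-\mathcal D_n)^2\mathcal V_{mn}^2,$$

gives $\|\mathcal V(\sigma)\|_2\le\nu:=C\varepsilon$ for all $\sigma$. The spectrum of $\mathcal H$ is conserved. Hence each $\mathcal D_m(\sigma)$ stays within $2\nu$ of the spectrum of $\mathcal D(0)$. Since $\mathcal D_m(0)=E_m(1+O(\varepsilon))$, each connected component of that neighborhood has length $O(\nu)$. By continuity, $|\mathcal D_m(\sigma)-\mathcal D_m(0)|\le C\varepsilon$.

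Because $\mu\gamma_1$ is bounded off the diagonal, the unit time estimate now gives

$$\|\mathcal H(\sigma+1)-H_0\|_Y\le C\varepsilon+C\|\mathcal H(\sigma)-H_0\|_Y^2 .$$

By induction the norm is $O(\varepsilon)$ at all times.

*Complex $y$.* Cauchy's estimate shows that the initial data at $y$ and at $\mathrm{Re}\,y$ differ by $O(|\mathrm{Im}\,y|)$. While both solutions remain small, each unit of time multiplies their distance by at most a constant. For small $\eta$ the solution therefore exists up to $\sigma_1$, is holomorphic, and is bounded uniformly in $N$. Its entries converge at large real $x$ by Theorem 1. By Vitali's theorem they converge throughout $\Sigma$.

*Infrared bound.* For real $y$ and $m\le0$, the column $z_n=\mathcal H_{nm}$ satisfies

$$\dot z_n=(\mathcal D_m-\mathcal D_n)\mathcal D_nz_n+\sum_l(\mathcal D_m+\mathcal D_n-2\mathcal D_l)\mathcal V_{nl}z_l .$$

Here $(\mathcal D_m-\mathcal D_n)\mathcal D_n\le\mathcal D_m^2/4\le1$, and the matrix in the sum has norm at most $C\|\mu\mathcal V\|_2$. Thus $\|z(\sigma_1)\|\le e^{C\sigma_1}\|z(0)\|\le C\sqrt{E_m}$. Summing the squares gives Eq. (3.9).

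*Ultraviolet bound.* Let $\mathcal V^>$ be the part of $\mathcal V$ with $\max(m,n)>k:=m_2-n_0$. If $m>n$ and $m>k$, then $(\mathcal D_m-\mathcal D_n)^2\ge c\mu_{mn}^2$, $|\mathcal D_m+\mathcal D_n-2\mathcal D_l|\le C\mu_{ml}$, and $\mathcal V_{ml}=\mathcal V^>_{ml}$. For small $\varepsilon$, Eq. (2.6) implies

$$\frac d{d\sigma}\|\mathcal V^>\|_2^2\le-c\|\mu\mathcal V^>\|_2^2+C\|\mathcal V^>\|_2\|\mu\mathcal V^>\|_2\|\mathcal V\|_2\le-\tfrac c2\,b^{2k}\|\mathcal V^>\|_2^2 .$$

Integration gives Eq. (3.10). ∎

Thus the renormalized matrix $\mathcal H(x;s)$ exists for every binding energy and every width. To compute it we use the coefficients of the expansion in $a=1/x$. This parameter is preferable at small widths, where $\tilde g$ was found to pass through a maximum [3].

Expand $\hat h_{mn}$ in powers of $q=t/(t+2\ln b)$, and let $\hat h^{[K]}_{mn}$ be the sum of the terms through $q^{K-1}$. It is a linear combination of $h^{(1)}_{mn},\dots,h^{(K)}_{mn}$.

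Fix $0<\kappa<\kappa'<1/2$. For $K\ge3$ put $n_K=\lceil K^\kappa\rceil$ and $\ell_K=\ln\ln K$. Let $T_1,T_2,\dots$ be independent positive random variables with density $t^{-t}/Z$, where $Z=\int_0^\infty t^{-t}dt$. They serve only to define a damping factor,

$$\chi_K(t)=\mathrm{Prob}(\Theta_K>t),\qquad\Theta_K=\ell_K(T_1+\dots+T_{n_K}).$$

The resummed hamiltonian of order $K$ is

$$\mathcal H^{[K]}_{mn}=E_m\delta_{mn}+\int_0^{K^{\kappa'}}\chi_K(t)\,e^{-xt}\,\hat h^{[K]}_{mn}(t)\,dt .\tag{3.11}$$

None of the constants in our estimates enters this prescription.

**Theorem 2.** *For every real $x$ and every $s\ge1$ there is a $C$ such that, for all $m$, $n$ and $K\ge3$,*

$$|\mathcal H^{[K]}_{mn}-\mathcal H_{mn}(x;s)|\le C\mu_{mn}^3\,e^{-K^\kappa}.\tag{3.12}$$

*Proof.* Write $f=\mathcal H_{mn}-E_m\delta_{mn}$, $A=\mu_{mn}^3$ and $T=K^{\kappa'}$, and drop the indices on $\hat h$. It suffices to treat large $K$. Apply Lemma 6 with $x_0=x$. After increasing $\rho$, Lemmas 5 and 6 show that $f$ is holomorphic on $\Omega_\infty(\rho)\cup\Sigma$, with $|f(y)|\le CA/(1+|y|)$. They also give $|\hat h(t)|\le CAe^{\rho|t|}$ for $\mathrm{Re}\,t\ge-\ln b$.

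*The damping factor.* Consider the classical entire function [14]

$$\Psi(\zeta)=Z^{-1}\int_0^\infty t^{-t}e^{-\zeta t}dt .$$

For $\mathrm{Re}\,\zeta>0$ we have $|\Psi|\le C/\mathrm{Re}\,\zeta$. At $t=re^{-i\phi}$ the integrand has modulus

$$\exp\{-r[(\ln r+\mathrm{Re}\,\zeta)\cos\phi+(\mathrm{Im}\,\zeta-\phi)\sin\phi]\}.$$

For $\mathrm{Im}\,\zeta>\pi/2$ we may therefore rotate the path to $\phi=\pi/2$, which gives $|\Psi|\le C/(\mathrm{Im}\,\zeta-\pi/2)$. The lower half-plane follows by conjugation. Consequently, for large $K$,

$$|\Psi(\ell_K\zeta)|\le e^{-1}\quad\text{whenever}\quad\mathrm{dist}(\zeta,(-\infty,0])\ge\eta/2 .\tag{3.13}$$

*The damped Borel integral.* For $t>0$, open the contours in Eq. (3.6) into the curve $\Gamma$ at distance $\rho+1$ from $(-\infty,0]$. This gives $\hat h(t)=(2\pi i)^{-1}\int_\Gamma f(y)e^{yt}dy$. By Fubini's theorem,

$$\int_0^\Theta e^{-xt}\hat h(t)\,dt=\frac1{2\pi i}\int_\Gamma f(y)\,\frac{1-e^{-(x-y)\Theta}}{x-y}\,dy .$$

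The fraction is entire in $y$. We can thus indent $\Gamma$ within $\Sigma$, removing from its interior all points closer than $\eta/2$ to $[x,\infty)$. Call the new curve $\Gamma_x$. The point $x$ lies outside it, so the term $f(y)/(x-y)$ contributes $f(x)$ by Cauchy's formula.

Now average over $\Theta=\Theta_K$, which has all exponential moments:

$$\int_0^\infty\chi_K\,e^{-xt}\hat h\,dt=f(x)-\frac1{2\pi i}\int_{\Gamma_x}\frac{f(y)}{x-y}\,\Psi\big(\ell_K(x-y)\big)^{n_K}dy .$$

By Eq. (3.13) the last term is at most $CAe^{-K^\kappa}$.

*The range $t>T$.* For $r>0$ we have $\Psi(-r)\le Z^{-1}\sup_t\,t^{-t}e^{(r+1)t}=Z^{-1}\exp(e^r)$. Put $r_0=\rho+|x|+1$. Markov's inequality gives

$$\chi_K(t)\le e^{-r_0t}\,\Psi(-\ell_Kr_0)^{n_K}\le\exp\big[-r_0t+Cn_K(\ln K)^{r_0}\big].$$

This range therefore contributes at most $CA\exp[-K^{\kappa'}+Cn_K(\ln K)^{r_0}]$, which is $O(Ae^{-K^\kappa})$.

*Truncation of the series.* The map $t\mapsto q$ takes the half-plane $\mathrm{Re}\,t>-\ln b$ onto the unit disc. On the circle $|q|=q(2T)$ we have $|t|\le2T$, so $|\hat h|\le CAe^{2\rho T}$ there. For $0\le t\le T$,

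$$\frac{q(t)}{q(2T)}\le1-\frac{\ln b}{T+2\ln b}.$$

Cauchy's estimate gives $|\hat h-\hat h^{[K]}|\le CAT\,e^{2\rho T-cK/T}$ on $[0,T]$. Since $\kappa'<1/2$, the resulting change in the integral is $O(Ae^{-cK^{1-\kappa'}})$, which is again $O(Ae^{-K^\kappa})$. ∎

**The window.** It remains to restrict the indices to $m_1\le m,n\le m_2$, where $m_1\le0$ and $m_2\ge n_0$. Let $\mathcal E$ and $\mathcal E^{[K]}$ be the lowest eigenvalues of this window of $\mathcal H$ and of $\mathcal H^{[K]}$.

**Theorem 3.** *Let $x\ge x_0$. If $\delta_{\rm IR}$ and $\delta_{\rm UV}$ are less than $B/4$, then*

$$0\le\mathcal E+B\le\delta_{\rm UV}+2\delta_{\rm IR}^2/B .\tag{3.14}$$

*Consequently, for such windows at any fixed binding energy and width,*

$$|\mathcal E^{[K]}+B|\le C\Big[b^{m_1}+e^{-cb^{2m_2}}+(m_2-m_1+1)\,b^{3m_2}e^{-K^\kappa}\Big].\tag{3.15}$$

*Proof.* Work first at large finite $N$. The lower bound $\mathcal E\ge-B_N$ is the variational principle.

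Delete the entries counted in Eq. (3.10). What remains is the direct sum of a positive diagonal matrix and the block $G$ with indices at most $m_2$. Hence $G$ has a lowest eigenvalue $-B'$ with $|B'-B_N|\le\delta_{\rm UV}$.

Let $\psi$ be its normalized eigenvector, and let $P$ project on $m<m_1$. From $P\psi=-PG\psi/B'$ and Eq. (3.9), $\|P\psi\|\le\delta_{\rm IR}/B'\le1/3$. For the trial vector $\psi'=(1-P)\psi$,

$$\langle\psi',(G+B')\psi'\rangle=\langle P\psi,(G+B')P\psi\rangle\le(\delta_{\rm IR}+B')\,\delta_{\rm IR}^2/B'^2 .$$

Divide by $\|\psi'\|^2\ge8/9$ and use $B'\ge3B_N/4$. This proves Eq. (3.14) at finite $N$. The window is a fixed finite matrix, so the inequality survives the limit $N\to\infty$.

Both windows are real and symmetric. Their lowest eigenvalues differ by at most the norm of their difference, which Eq. (3.12) bounds. This gives Eq. (3.15). ∎

Choose $m_1=-\lceil\sqrt K\rceil$ and $m_2=\lceil\log_bK\rceil$. For large $K$ the error in Eq. (3.15) is then $O(K^4e^{-K^\kappa})$. Since $\kappa<1/2$ was arbitrary, this proves the rate stated in the abstract. It applies in particular to $b=2$ and $B=\lambda=1$ GeV, the case for which Ref. [3] obtained about 10%.

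At large widths no resummation is needed. Fix $s$ and let $x\to\infty$. Then $1/\tilde g=x+O(1)$, and $B$ is of order $b^{-x}$. Truncate the plain series in $\tilde g$ at order $k=\lfloor\tau/\tilde g\rfloor$. By Eq. (3.8) and Stirling's formula, each entry has error $O(\mu_{mn}^3\sqrt x\,e^{-\tau x})$.

Take $m_1=-\lceil3x\rceil$ and $m_2=\lceil\log_bx\rceil$. Eq. (3.14), whose constants are uniform in $x$, gives a window error $O(b^{-2x})$. Since $\tau$ can be arbitrarily close to $2\ln b$, the lowest eigenvalue $\mathcal E_{\rm plain}$ of the truncated window satisfies

$$\frac{|\mathcal E_{\rm plain}+B|}B\le C_\theta\Big(\frac B\lambda\Big)^{\theta}\tag{3.16}$$

for any prescribed $\theta<1$.

## 4. CONCLUSION

The failure of the third and fourth orders in Ref. [3] does not limit the accuracy attainable with Wegner's generator. Its perturbative coefficients determine the renormalized hamiltonian at every width, with no additional nonperturbative input. For any fixed $\kappa<1/2$, an error $\delta$ in the binding energy requires $O(|\ln\delta|^{1/\kappa})$ orders and, by Eq. (3.15), a window of dimension $O(|\ln\delta|)$.

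Theorem 1 also holds for the generators $[fH_0+(1-f)\mathcal D,\mathcal H]$, $0\le f\le1$, of Ref. [7]. These include the kinetic energy generator used in nuclear physics. In Eq. (2.10) one multiplies the first line, and the term $v(E,E)$ in $D(E)$, by $1-f$. No estimate changes. Lemma 6 uses the monotonicity of Wegner's flow, so we claim Theorems 2 and 3 only for $f=0$.

We have not evaluated the constants, and our estimates are not uniform as $b\to1$. The rate in Theorem 2 may set in only at very high order. We do not claim that Eq. (3.11) improves on the numerical values of Ref. [4] at sixth order.

We have also not proved that the plain series diverges, although a heuristic argument suggests that it does. At small energies the first line of Eq. (2.10) generates the integral $\int_0^s\tilde g(s')\,ds'$. With one-loop running, its Borel transform is proportional to $1/(t+2\ln b)$. This is an ultraviolet renormalon on the boundary of the half-plane in Theorem 1. Showing that the other terms do not cancel it would prove that this half-plane is the largest possible.
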